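\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Uniqueness for the viscoacoustic wave equation]{A short proof of uniqueness in the inverse problem for the viscoacoustic wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Covi, de Hoop and Salo that the source-to-solution map of the viscoacoustic wave equation determines the sound speed and the Taylor series at time zero of the memory kernel. We use only a leading order Gaussian beam for the wave equation without memory, multiplied by a function of time, and one energy estimate. The higher Taylor coefficients are found by differentiating the difference of two exact solutions in time, so that no asymptotic expansion and no theorem on propagation of singularities is required.
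\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this article we give a short proof of a uniqueness theorem of Covi, de Hoop and Salo \cite{CHS26} for acoustic waves in a medium with memory.

Let $\Omega\Subset\Omega'$ be bounded open subsets of $\mathbb R^n$, $n\geq2$, with smooth boundaries. Write $W:=\Omega'\setminus\ol\Omega$, and let $T'>0$ be the time at which the measurements end. The coefficients are a positive function $c\in C^\infty(\ol{\Omega'})$, which we call the sound speed as in \cite{CHS26}, and a real memory kernel $G\in C^\infty(\ol{\Omega'}\times[0,T'))$. For any smooth kernel $K$ we put
\[
(K*u)(x,t):=\int_0^tK(x,t-s)u(x,s)\,ds,\qquad R_Ku:=\nabla\cdot(K*\nabla u).
\]
Up to a constant factor, the viscoacoustic operator is
\[
P:=Q+R_G,\qquad Q:=\p_t^2-\nabla\cdot c\nabla .
\]
The rays of $Q$ are the geodesics of $g:=c^{-1}dx^2$. The geometric conditions are the following.\footnote{In \cite{CHS26} they are printed for $c^{-2}dx^2$, while the solutions constructed there follow the geodesics of $c^{-1}dx^2$. Our proof of Theorem \ref{main} covers both readings.}
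\begin{enumerate}[label=(A\arabic*)]
\item The boundary $\p\Omega$ is strictly convex for $g$.
\item If $n=2$, then $(\ol\Omega,g)$ is simple.
\item If $n\geq3$, then $(\ol\Omega,g)$ satisfies the foliation condition of \cite[Definition 1.1]{SUV16}: there are a smooth $\rho:\ol\Omega\to[0,\infty)$ and $s_0>0$ such that $\rho^{-1}(0)=\p\Omega$, the level sets $\rho^{-1}(s)$, $0\leq s<s_0$, are regular and strictly convex as boundaries of $\{\rho\geq s\}$, and $\{\rho\geq s_0\}$ has empty interior.
\end{enumerate}

Given a source $f$, let $u^f$ be the solution of $Pu=f$ in $\Omega'$ which is initially at rest and vanishes on $\p\Omega'$. For $-S'<0<T<T'$, put $M:=\ol\Omega\times[0,T]$ and $M':=\ol{\Omega'}\times[-S',T']$. The source-to-solution map of \cite{CHS26} is
\[
\mathcal Sf:=u^f|_{M'\setminus M},\qquad f\in C_c^\infty(M'\setminus M).
\]
All our sources will be supported in $t>0$. The corresponding waves vanish for $t\leq0$, so negative times play no role. The inverse problem reads:

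\emph{How much of $c$ and $G$ in $\Omega$ can be recovered from $\mathcal S$?}

For simple metrics, Romanov \cite{Rom14} recovered the coefficients of the viscoelastic system and the Taylor series of its kernels from the singularities of waves issued by point sources. The proof in \cite{CHS26} allows caustics. It constructs Gaussian beam quasimodes for $P$ to all orders, with two families of amplitudes that solve transport and Volterra equations. These yield a propagation theorem for the semiclassical wave front set, and through it the lens data. The Taylor coefficients of $G$ are then extracted from the successive amplitudes by stationary phase.

Our proof replaces these steps by two consequences of the identity
\begin{equation}\label{conv}
\p_t(K*u)=K*\p_tu=K(\cdot,0)u+(\p_tK)*u,
\end{equation}
valid when $u$ vanishes near $t=0$. First, let $v$ be a leading order Gaussian beam for $Q$ along a geodesic $\gamma$. On a function $A(t)v$, the memory acts as the damping term $c^{-1}G(\cdot,0)\p_t$, so its effect is described by a scalar ordinary differential equation for $A$. This gives $c$ and $G(\cdot,0)$. Second, suppose that two media have the same speed and that $G_1-G_2=O(t^m)$. Then waves $u_1,u_2$ with the same source satisfy
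\[
P_2\,\p_t^m(u_2-u_1)=R_Ku_1,\qquad K=\p_t^m(G_1-G_2).
\]
The $m$-th derivative of $G_1-G_2$ at $t=0$ now appears at leading order, and the same beam detects it.

\subsection{Main results}
Consider two media $(c_j,G_j)$, $j=1,2$, and mark the associated objects with the index $j$. We always assume that
\begin{equation}\label{outside}
c_1=c_2\quad\text{and}\quad G_1=G_2\qquad\text{for }x\in\ol{\Omega'}\setminus\Omega .
\end{equation}
The following is the main theorem of \cite{CHS26}, numbered 1.3 there.

\begin{Theorem}\label{main}
Let $c_1,c_2$ satisfy \textup{(A1)--(A3)}, and let $-S'<0<T<T'$. If $\mathcal S_1=\mathcal S_2$, then $c_1=c_2$ and $\p_t^mG_1(\cdot,0)=\p_t^mG_2(\cdot,0)$ in $\Omega$ for all $m\geq0$.
\end{Theorem}

The set $M'\setminus M$ contains the slab $\Omega\times(T,T')$, which lies inside the medium. The substance of the result is that measurements outside the medium suffice, and this is what most of the article is about.

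\begin{Theorem}\label{exterior}
Let $c_1,c_2$ satisfy \textup{(A1)--(A3)}. Let $T'\in(0,\infty]$ exceed the length of each geodesic of $g_1$ or $g_2$ in $\ol\Omega$ with both endpoints on $\p\Omega$. Assume that
\begin{equation}\label{data}
u_1^f=u_2^f\quad\text{in }W\times(0,T')\qquad\text{for all }f\in C_c^\infty(W\times(0,T')).
\end{equation}
Then $c_1=c_2$ and $\p_t^mG_1(\cdot,0)=\p_t^mG_2(\cdot,0)$ in $\Omega$ for all $m\geq0$.
\end{Theorem}

By finite speed of propagation, Theorem \ref{exterior} needs some lower bound on $T'$. Such a bound is implicit in the argument of \cite{CHS26}, where the beams cross $\Omega$ during the observation. In that regime Theorem \ref{exterior} contains Theorem \ref{main}. To obtain Theorem \ref{main} as stated, with arbitrary times, we add a direct argument at the end of Section \ref{sec_inverse}. It uses the slab and needs no geometric condition.

Apart from the solvability of the direct problem, we quote only the two geometric theorems on which \cite{CHS26} also rests: lens rigidity in a conformal class, and injectivity of the geodesic X-ray transform. No result of \cite{CHS26} is used. In particular, we neither need nor reprove its propagation theorem.

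\subsection{Motivation and connection to the literature}
The direct problem was treated by Dafermos \cite{Daf70}. For earlier uniqueness results on kernels that depend on space and time, see Dyatlov \cite{Dya03}, Janno \cite{Jan04} and Romanov \cite{Rom14}. The plan of recovering $c$ from travel times, and then the Taylor coefficients of $G$ from X-ray transforms, is that of \cite{Rom14,CHS26}.

Several ingredients of our proof are classical. Lemma \ref{beam} is the lowest order case of the Gaussian beam construction, see Ralston \cite{Ral82}, Katchalov, Kurylev and Lassas \cite{KKL01}, and Sbierski \cite{Sbi15}. Beams were used to recover scattering relations by Bao and Zhang \cite{BZ14} and by Oksanen, Salo, Stefanov and Uhlmann \cite{OSSU24}. Trading a second order memory term for damping is the idea of MacCamy's trick, see \cite{Pan14}. Recently Grebnev and Stefanov \cite{GS26} obtained a damped wave approximation for weakly singular kernels, and recovered the Taylor coefficients of the kernel from a full geometric optics expansion. Like them, we arrange the supports so that the initial time contributes no boundary term to the memory integral. What we add is the observation that, by \eqref{conv} and Lemma \ref{energy}, the leading order approximation already determines every Taylor coefficient.

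\subsection{Organization of the article}
Section \ref{sec_approx} constructs the beam and computes the action of the memory on it. Section \ref{sec_direct} compares these approximate solutions with exact ones. Both theorems are proved in Section \ref{sec_inverse}.

\section{Existence of approximate solutions}\label{sec_approx}

In this section and the next we work on a finite interval $[0,t_1]$ with $t_1<T'$, and no geometric condition is assumed. The norm and inner product of $L^2(\Omega')$ are $\norm{\cdot}$ and $(\cdot,\cdot)$. For functions depending on a large parameter $k$, we write
\[
u\approx w\qquad\text{if}\qquad\sup_{0\leq t\leq t_1}\norm{u(t)-w(t)}\to0\quad\text{as }k\to\infty .
\]
This relation is preserved by multiplication by a fixed bounded function, and by integration over $[0,t]$ against a fixed bounded kernel.

Fix a unit speed geodesic $\gamma:[0,t_1]\to\Omega'$ of $g$, with momentum $\xi:=\dot\gamma/c(\gamma)$. Let $\delta>0$ be less than the Euclidean distance from $\gamma$ to $\p\Omega'$. The first lemma does not involve the memory.

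\begin{Lemma}\label{beam}
There are smooth functions $v=v_k$, supported in $\{|x-\gamma(t)|\leq\delta\}$, such that
\begin{equation}\label{beam-properties}
v\approx0,\qquad Qv\approx0,\qquad \nabla v\approx-\xi(t)\p_tv,\qquad |x-\gamma(t)|\,\p_tv\approx0,
\end{equation}
and $\norm{\p_tv(t)}$ tends to a limit $\mu(t)>0$ for every $t$. The restriction of $v$ to an interval $[0,t_0]$ depends only on $k$, $\delta$, the arc $\gamma|_{[0,t_0]}$, and the values of $c$ near this arc.
\end{Lemma}

\begin{proof}
\textbf{Step 1 (Phase).} Let $p(x,\xi):=(c(x)\,\xi\cdot\xi)^{1/2}$, which is holomorphic in $\xi$ near $\mathbb R^n\setminus\{0\}$. Along $(\gamma(t),\xi(t))$ we have $\dot\gamma=p_\xi$, $\dot\xi=-p_x$ and $\xi\cdot\dot\gamma=p=1$. With the coefficients evaluated on this curve, solve the linear matrix system
\[
\dot Y=p_{\xi x}Y+p_{\xi\xi}Z,\qquad \dot Z=-p_{xx}Y-p_{x\xi}Z,\qquad Y(0)=I,\quad Z(0)=iI .
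\]
Differentiation shows that $Y^TZ-Z^TY=0$ and $Y^*Z-Z^*Y=2iI$ for all $t$. The second identity forces $Y$ to be invertible. It follows that $H:=ZY^{-1}$ is symmetric, that $\operatorname{Im}H=(YY^*)^{-1}$ is positive definite, and that
\begin{equation}\label{riccati}
\dot H+p_{xx}+p_{x\xi}H+Hp_{\xi x}+Hp_{\xi\xi}H=0 .
\end{equation}
Put $y:=x-\gamma(t)$ and $\varphi:=\xi\cdot y+\frac12Hy\cdot y$. Then $\operatorname{Im}\varphi\geq\kappa|y|^2$ for some $\kappa>0$, and at $y=0$ we have $\p_t\varphi=-1$ and $\nabla\varphi=\xi$.

Expand $\p_t\varphi+p(x,\nabla\varphi)$ in powers of $y$. The constant term is $p-\xi\cdot\dot\gamma=0$, the gradient is $\dot\xi+p_x+H(p_\xi-\dot\gamma)=0$, and the Hessian is the left-hand side of \eqref{riccati}. Hence
\[
(\p_t\varphi)^2-c\nabla\varphi\cdot\nabla\varphi=O(|y|^3).
\]

\textbf{Step 2 (Amplitude and estimates).} Fix a smooth cutoff $\chi$, supported in the unit ball and equal to $1$ near $0$. Define
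\[
v:=k^{n/4-1}e^{ik\varphi}b,\qquad b:=a(t)\chi(y/\delta),\qquad a(t):=\exp\Big(\frac12\int_0^t(Q\varphi)(\gamma(s),s)\,ds\Big).
\]
Then
\begin{align*}
Qv=k^{n/4-1}e^{ik\varphi}\Big\{&-k^2\big((\p_t\varphi)^2-c\nabla\varphi\cdot\nabla\varphi\big)b\\
&+ik\big(2\p_t\varphi\,\p_tb-2c\nabla\varphi\cdot\nabla b+(Q\varphi)b\big)+Qb\Big\}.
\end{align*}
By the choice of $a$, the coefficient of $ik$ vanishes at $y=0$. The expression in braces is therefore $O(k^2|y|^3+k|y|+1)$. Since
\[
\norm{k^{n/4}|y|^le^{-k\kappa|y|^2}}=O(k^{-l/2}),\qquad l\geq0,
\]
we get $v\approx0$ and $Qv\approx0$. The same bound gives $\p_tv\approx-ikv$, $\nabla v\approx ik\xi v$ and $k|y|v\approx0$, which proves \eqref{beam-properties}. Finally, rescaling $y$ by $k^{1/2}$ shows that
\[
\norm{kv(t)}^2\to|a(t)|^2\int_{\mathbb R^n}e^{-\operatorname{Im}H(t)y\cdot y}\,dy=:\mu(t)^2>0 .
\]
The last assertion of the lemma is clear from the construction.
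\end{proof}

Next we multiply the beam by a function of time. The result is compactly supported in $\Omega'$ at each time, and we can make it vanish near $t=0$.

\begin{Lemma}\label{memory}
Let $A\in C^\infty([0,t_1])$ vanish near $0$, and let $K$ be a smooth kernel. Then
\[
Q(Av)\approx2\dot A\,\p_tv,\qquad R_K(Av)\approx\frac{K(\gamma(t),0)}{c(\gamma(t))}\,A\,\p_tv .
\]
\end{Lemma}

\begin{proof}
Let $z:=Av$. The first claim follows from $Qz=AQv+2\dot A\p_tv+\ddot Av$ and \eqref{beam-properties}. For the second, we note that every smooth $L(x,t,s)$ satisfies
\begin{equation}\label{average}
\int_0^tL(x,t,s)\,\nabla_{x,s}v(x,s)\,ds\approx0 .
\end{equation}
For the time derivative this follows by integrating by parts, because $v\approx0$. The space derivatives reduce to that case, because $\nabla v\approx-\xi\p_tv$. Now
\[
c\Delta z=\p_t^2z-Qz-\nabla c\cdot\nabla z\approx\p_t^2z-2\dot A\,\p_tv-A\nabla c\cdot\nabla v .
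\]
We use \eqref{average} to discard first derivatives of $v$ under the integral, and apply \eqref{conv} to $\p_tz$. This gives
\begin{align*}
R_Kz&=K*\Delta z+\sum_{l=1}^n(\p_{x_l}K)*\p_{x_l}z\approx c^{-1}K*\p_t^2z\\
&=c^{-1}K(\cdot,0)\,\p_tz+c^{-1}(\p_tK)*\p_tz\approx c^{-1}K(\cdot,0)\,A\,\p_tv .
\end{align*}
By the last relation in \eqref{beam-properties}, we may evaluate $c^{-1}K(\cdot,0)$ at $\gamma(t)$.
\end{proof}

\section{The direct problem and exact solutions}\label{sec_direct}

Let $X$ be the space of those $u\in C^\infty([0,t_1];H_0^1(\Omega'))$ that vanish near $t=0$. By \eqref{conv}, $P$ commutes with $\p_t$ on $X$.

For smooth $f$, the equation $Pu=f$ with zero initial data has a unique solution $u^f$ in $L^2([0,t_1];H_0^1(\Omega'))\cap H^1([0,t_1];L^2(\Omega'))$, see \cite[Theorems 2.1 and 2.2]{Daf70}. Suppose that $f$ vanishes near $t=0$. By uniqueness, so does $u^f$, and for each $m$ it is the $m$-fold time primitive of the solution with source $\p_t^mf$. Thus $u^f\in X$.

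We need the usual energy estimate, with a memory term allowed on the right-hand side. Although $R_Kr$ contains two derivatives of $r$, only one enters the bound.

\begin{Lemma}\label{energy}
Let $K$ be a smooth kernel and $f\in C([0,t_1];L^2(\Omega'))$. If $u,r\in X$ satisfy $Pu=f+R_Kr$, then
\[
\sup_t\norm{\nabla_{x,t}u(t)}\leq C\sup_t\big(\norm{f(t)}+\norm{\nabla r(t)}\big),
\]
where $C$ depends only on $c$, $G$, $K$ and $t_1$.
\end{Lemma}

\begin{proof}
We have $Qu=f+\nabla\cdot F$ with $F:=K*\nabla r-G*\nabla u$. Pair this equation with $\p_tu$, and integrate by parts in space and in time:
\[
\frac12\big(\norm{\p_tu(t)}^2+\norm{\sqrt c\,\nabla u(t)}^2\big)
=\operatorname{Re}\int_0^t\big((f,\p_tu)+(\p_tF,\nabla u)\big)\,ds-\operatorname{Re}\,(F(t),\nabla u(t)).
\]
Let $e(t):=\sup_{s\leq t}\norm{\nabla_{x,t}u(s)}$. Since $\norm{F(t)}\leq\int_0^t\norm{\p_tF}\,ds$, we obtain
\[
e(t)\leq C\int_0^t\big(\norm f+\norm{\p_tF}\big)\,ds .
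\]
By \eqref{conv}, $\norm{\p_tF(s)}\leq C\big(\sup_t\norm{\nabla r(t)}+e(s)\big)$. Gr\"onwall's inequality concludes the proof.
\end{proof}

The next proposition is our only tool for reading the data. It says that a source proportional to $\p_tv$ generates a wave proportional to $v$.

\begin{Proposition}\label{response}
Let $\alpha\in C^\infty([0,t_1])$ vanish near $0$, and let $A$ solve
\begin{equation}\label{ode}
2\dot A+\beta A=\alpha,\qquad A(0)=0,\qquad\text{where}\quad\beta(t):=\frac{G(\gamma(t),0)}{c(\gamma(t))}.
\end{equation}
Suppose that $u=u_k\in X$ solves $Pu=f+R_Kr$, where $f\approx\alpha\,\p_tv$, $K$ is a fixed smooth kernel, and $r=r_k\in X$ satisfies $\nabla r\approx0$. Then $\nabla_{x,t}(u-Av)\approx0$. Moreover, for each $t\in[0,t_1]$ and each open $U\subset\Omega'$,
\begin{equation}\label{limit}
\lim_{k\to\infty}\norm{\p_tu(t)}_{L^2(U)}=
\begin{cases}
|A(t)|\,\mu(t),&\gamma(t)\in U,\\
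0,&\gamma(t)\notin\ol U.
\end{cases}
\end{equation}
\end{Proposition}

\begin{proof}
The function $A$ vanishes near $0$, so $Av\in X$. Lemma \ref{memory} gives $P(Av)\approx(2\dot A+\beta A)\p_tv\approx f$. The first claim follows from Lemma \ref{energy} applied to $u-Av$. In particular $\p_tu\approx A\p_tv$, and Lemma \ref{beam} gives \eqref{limit}.
\end{proof}

\section{Inverse problem}\label{sec_inverse}

Let $x_0\in\p\Omega$, and let $\theta$ be a unit vector for $g$ at $x_0$ pointing strictly into $\Omega$. The geodesic issued from $(x_0,\theta)$ first returns to $\p\Omega$ at some time $\tau\in(0,\infty]$. If $\tau$ is finite, it meets $\p\Omega$ transversally, by (A1). The \emph{lens data} assign to $(x_0,\theta)$ the time $\tau$ and, if $\tau<\infty$, the position and velocity at that time. For speeds satisfying (A1)--(A3), the following is known.
\begin{enumerate}[label=(G\arabic*)]
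\item If $c_1=c_2$ on $\p\Omega$ and the lens data of $g_1$ and $g_2$ agree, then $c_1=c_2$ in $\Omega$.
\item If $h\in C^\infty(\ol\Omega)$ integrates to zero over every geodesic in $\ol\Omega$ with both endpoints on $\p\Omega$, then $h=0$.
\end{enumerate}
For $n=2$ both statements are due to Mukhometov \cite{Muk77}, see also \cite{PSU23}. For $n\geq3$, (G1) is \cite[Theorem 1.3]{SUV16} and (G2) is the Corollary in \cite[Section 1]{UV16}.

\begin{proof}[Proof of Theorem \ref{exterior}]
\textbf{Step 1 (Set-up).} Fix $(x_0,\theta)$ as above, with return times $\tau_1,\tau_2$ for the two metrics. If both are infinite, the lens data agree at $(x_0,\theta)$. Otherwise we may assume by symmetry that $\tau:=\tau_1\leq\tau_2$, and then $\tau<T'$.

For $\eps>0$ put $t_1:=\tau+2\eps$, and let $\gamma_j$ be the geodesic of $g_j$ with $\gamma_j(\eps)=x_0$ and $\dot\gamma_j(\eps)=\theta$. By transversality and \eqref{outside}, we can take $\eps$ so small that $t_1<T'$, both geodesics stay in $\Omega'$ on $[0,t_1]$, and
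\[
\gamma_1(t)=\gamma_2(t)\in W\quad\text{for }0\leq t<\eps,\qquad\gamma_1(t)\in W\quad\text{for }\tau+\eps<t\leq t_1 .
\]
Let $v_1,v_2$ be the beams of Lemma \ref{beam} along $\gamma_1,\gamma_2$, with the same small $\delta$. For $t\leq\eps/2$ they coincide and are supported in $W$. Choose a nonzero $\alpha\in C_c^\infty((0,\eps/2))$ with $\alpha\geq0$, and set
\[
f:=\alpha\,\p_tv_1=\alpha\,\p_tv_2\in C_c^\infty(W\times(0,T')),\qquad u_j:=u_j^f .
\]
By \eqref{data}, applied to the real and imaginary parts of $f$, we have $u_1=u_2$ in $W\times[0,t_1]$. Proposition \ref{response} applies to each $u_j$, with $r=0$. Since $\beta_1=\beta_2$ on $[0,\eps]$, the solutions $A_j$ of \eqref{ode} satisfy
\begin{equation}\label{amplitudes}
A_1(\eps)=A_2(\eps)>0,\qquad A_j(t)=A_j(\eps)\exp\Big(-\frac12\int_\eps^t\beta_j\,ds\Big)>0\quad\text{for }t\geq\eps .
\end{equation}

\textbf{Step 2 (Sound speed).} Let $\tau+\eps<t\leq t_1$, and suppose that $\gamma_2(t)\neq\gamma_1(t)$. Take a ball $U\subset W$ around $\gamma_1(t)$ whose closure omits $\gamma_2(t)$. By \eqref{limit}, $\norm{\p_tu_j(t)}_{L^2(U)}$ has a positive limit for $j=1$ and tends to zero for $j=2$. This is impossible, since $u_1=u_2$ in $W$.

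Hence $\gamma_1=\gamma_2$ on $(\tau+\eps,t_1]$. In particular $\gamma_2$ lies outside $\ol\Omega$ at these times, so $\tau_2=\tau$, and the exit points and velocities agree. The lens data are therefore equal, and (G1) gives $c_1=c_2=:c$.

From now on $\gamma_1=\gamma_2=:\gamma$ and $v_1=v_2=:v$. As $(x_0,\theta)$ varies, $\gamma|_{[\eps,\tau+\eps]}$ runs through all geodesics in $\ol\Omega$ with both endpoints on $\p\Omega$. The functions
\[
h_m:=c^{-1}\,\p_t^m(G_1-G_2)(\cdot,0),\qquad m\geq0,
\]
vanish outside $\Omega$. By (G2), to prove $h_m=0$ it is enough to show that, for every such $\gamma$,
\begin{equation}\label{xray}
\int_0^{t_1}h_m(\gamma(t))\,dt=0 .
\end{equation}

\textbf{Step 3 (The kernel at time zero).} Formula \eqref{limit} with $U=W$ and $t=t_1$ gives $A_1(t_1)=A_2(t_1)$. As $\beta_1-\beta_2=h_0(\gamma)$, it follows from \eqref{amplitudes} that \eqref{xray} holds for $m=0$. Thus $h_0=0$, and we may write $\beta_1=\beta_2=:\beta$ and $A_1=A_2=:A$.

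\textbf{Step 4 (Higher derivatives).} Let $m\geq1$, and assume that $h_0=\dots=h_{m-1}=0$. Put
\[
K:=\p_t^m(G_1-G_2),\qquad w:=\p_t^m(u_2-u_1)\in X,\qquad r:=u_1-Av\in X .
\]
Since $P_1u_1=P_2u_2$ and $c_1=c_2$, we have $P_2(u_2-u_1)=R_{G_1-G_2}u_1$. Differentiate this $m$ times in $t$ using \eqref{conv}. By the induction hypothesis the terms without convolution vanish, and we obtain
\[
P_2w=R_Ku_1=R_K(Av)+R_Kr .
\]
Here $R_K(Av)\approx h_m(\gamma)A\,\p_tv$ by Lemma \ref{memory}, and $\nabla r\approx0$ by Proposition \ref{response} for $u_1$. So Proposition \ref{response} applies to $w$, with $h_m(\gamma)A$ in place of $\alpha$. The solution of $2\dot B+\beta B=h_m(\gamma)A$ with $B(0)=0$ is
\[
B(t)=\frac12A(t)\int_0^th_m(\gamma(s))\,ds,
\]
because the integral vanishes on the support of $2\dot A+\beta A=\alpha$. Now $w=0$ in $W$ and $\gamma(t_1)\in W$, so \eqref{limit} gives $B(t_1)=0$. Since $A(t_1)>0$, this is \eqref{xray}. Hence $h_m=0$, and the induction is complete.
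\end{proof}

It remains to remove the restriction on time when the data are given on all of $M'\setminus M$.

\begin{proof}[Proof of Theorem \ref{main}]
If $T'$ is as in Theorem \ref{exterior}, that theorem applies, because $W\times(0,T')\subset M'\setminus M$. The following argument works for all $T<T'$.

Fix $x_0\in\Omega$ and $t_1\in(T,T')$. Let $u(x,t):=a(t)\phi(x)$, where $a\in C_c^\infty((T,T'))$ is arbitrary and $\phi\in C_c^\infty(\Omega)$ equals $|x-x_0|^2/(2n)$ near $x_0$. Let $\eta(t)$ be smooth, equal to $1$ for $t\leq t_1$ and to $0$ near $T'$. Then $f:=\eta P_1u$ belongs to $C_c^\infty(\Omega\times(T,T'))$, so it is an admissible source.

By uniqueness for the direct problem, $u_1^f=u$ for $t\leq t_1$, and $u_2^f=0=u$ for $t\leq T$. For $t>T$, the equality $\mathcal S_1f=\mathcal S_2f$ says that $u_2^f=u_1^f$ in all of $\Omega'$. Therefore $P_2u=P_1u$ for $t\leq t_1$. Since $\nabla\phi(x_0)=0$ and $\Delta\phi(x_0)=1$, at $(x_0,t_1)$ this reads
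\[
(c_1-c_2)(x_0)\,a(t_1)=\int_T^{t_1}(G_1-G_2)(x_0,t_1-s)\,a(s)\,ds .
\]
Letting $a$ range over $C_c^\infty((T,t_1))$, we find $G_1(x_0,\cdot)=G_2(x_0,\cdot)$ on $[0,t_1-T]$. In particular, all their derivatives at $0$ agree. A choice with $a(t_1)=1$ then gives $c_1(x_0)=c_2(x_0)$.
\end{proof}

\begin{thebibliography}{OSSU24}

\bibitem[BZ14]{BZ14}
G. Bao and H. Zhang, \emph{Sensitivity analysis of an inverse problem for the wave equation with caustics}, J. Amer. Math. Soc. \textbf{27} (2014), 953--981.

\bibitem[CHS26]{CHS26}
G. Covi, M. V. de Hoop and M. Salo, \emph{Propagation of singularities and inverse problems for the viscoacoustic wave equation}, arXiv:2603.24497 (2026).

\bibitem[Daf70]{Daf70}
C. M. Dafermos, \emph{An abstract Volterra equation with applications to linear viscoelasticity}, J. Differential Equations \textbf{7} (1970), 554--569.

\bibitem[Dya03]{Dya03}
G. V. Dyatlov, \emph{Determination of the memory kernel from boundary measurements on a finite time interval}, J. Inverse Ill-Posed Probl. \textbf{11} (2003), 59--66.

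\bibitem[GS26]{GS26}
H. Grebnev and P. Stefanov, \emph{High-frequency wave propagation for the viscoelastic wave equation with singular memory}, arXiv:2608.30138 (2026).

\bibitem[Jan04]{Jan04}
J. Janno, \emph{Recovering a time- and space-dependent kernel in a hyperbolic integro-differential equation from a restricted Dirichlet-to-Neumann operator}, Electron. J. Differential Equations \textbf{2004}, no. 67, 1--16.

\bibitem[KKL01]{KKL01}
A. Katchalov, Y. Kurylev and M. Lassas, \emph{Inverse boundary spectral problems}, Chapman \& Hall/CRC, 2001.

\bibitem[Muk77]{Muk77}
R. G. Mukhometov, \emph{The reconstruction problem of a two-dimensional Riemannian metric, and integral geometry}, Dokl. Akad. Nauk SSSR \textbf{232} (1977), 32--35.

\bibitem[OSSU24]{OSSU24}
L. Oksanen, M. Salo, P. Stefanov and G. Uhlmann, \emph{Inverse problems for real principal type operators}, Amer. J. Math. \textbf{146} (2024), 161--240.

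\bibitem[Pan14]{Pan14}
L. Pandolfi, \emph{Cosine operator and controllability of the wave equation with memory revisited}, arXiv:1407.3706 (2014).

\bibitem[PSU23]{PSU23}
G. P. Paternain, M. Salo and G. Uhlmann, \emph{Geometric inverse problems, with emphasis on two dimensions}, Cambridge University Press, 2023.

\bibitem[Ral82]{Ral82}
J. Ralston, \emph{Gaussian beams and the propagation of singularities}, Studies in partial differential equations, MAA Stud. Math. \textbf{23} (1982), 206--248.

\bibitem[Rom14]{Rom14}
V. G. Romanov, \emph{On the determination of the coefficients in the viscoelasticity equations}, Sib. Math. J. \textbf{55} (2014), 503--510.

\bibitem[Sbi15]{Sbi15}
J. Sbierski, \emph{Characterisation of the energy of Gaussian beams on Lorentzian manifolds: with applications to black hole spacetimes}, Anal. PDE \textbf{8} (2015), 1379--1420.

\bibitem[SUV16]{SUV16}
P. Stefanov, G. Uhlmann and A. Vasy, \emph{Boundary rigidity with partial data}, J. Amer. Math. Soc. \textbf{29} (2016), 299--332. Numbering as in arXiv:1306.2995.

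\bibitem[UV16]{UV16}
G. Uhlmann and A. Vasy, \emph{The inverse problem for the local geodesic ray transform}, Invent. Math. \textbf{205} (2016), 83--120.

\end{thebibliography}

\end{document}
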